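\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{thm}{section}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Fp{\F_p}
\def\Ftwo{\F_2}
\def\one{\mathbf{1}}
\def\bmu{\boldsymbol{\mu}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}
\def\q{\mathfrak{q}}
\def\fQ{\mathfrak{Q}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\ur{\mathrm{ur}}
\def\loc{\mathrm{loc}}
\def\cores{\mathrm{cor}}
\def\nul{\mathrm{null}}

\title[Selmer ranks of twists and near-companions]
{Selmer ranks of twists of abelian varieties\\ and near-companions}
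\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $2$-Selmer ranks of the quadratic twists of two abelian varieties over a number field differ by a bounded amount. For principally polarized varieties this forces the $2$-torsion modules to be isomorphic, as Mazur and Rubin conjectured, and Yu proved, in dimension one. For Jacobians of hyperelliptic curves of odd degree it happens exactly when the $4$-torsion modules are isomorphic. More generally, we characterize the linear inequalities that hold up to a constant among the Selmer ranks of simultaneous twists. The results extend to twists of prime order, and so to superelliptic curves. No hypothesis on Galois images is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $E^\chi$ be its twist by a quadratic character $\chi$. Put
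$$
r_E(\chi):=\dim_{\Ftwo}\Sel_2(E^\chi/K).
$$
Mazur and Rubin \cite{hilbert} studied the values of $r_E$ by altering the local conditions at one prime at a time. Yu \cite{yu} carried their method over to the Jacobians of the curves $y^p=f(x)$. Under hypotheses which include that $\Gal(f)$ is a symmetric or alternating group, he showed that every nonnegative integer is the Selmer rank of a twist. Smith \cite{smith} has since found the distribution of Selmer ranks in a large class of twist families, and Kim and Yu \cite{kimyu} have constructed twists with large Shafarevich--Tate groups.

A distribution theorem says that for typical $\chi$ many different varieties behave alike. One may ask instead how much the whole function $r_E$ remembers about $E$, and how the functions attached to different varieties are related. Following \cite{companion}, we call two abelian varieties $A$ and $B$ over $K$ \emph{$2$-Selmer near-companions} if $r_A-r_B$ is bounded. The next statement was conjectured by Mazur and Rubin.

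\begin{introthm}[Yu \cite{near}]
\label{known}
If two elliptic curves $E$ and $E'$ over $K$ are $2$-Selmer near-companions, then $E[2]\cong E'[2]$ as $G_K$-modules.
\end{introthm}

In dimension one the module $E[2]$ is determined by the field $K(E[2])$, and so by the dimensions of the fixed spaces of Frobenius elements. These dimensions are what bounds the effect of twisting at one prime. In higher dimension they no longer determine the module, even for hyperelliptic curves of genus $3$ (Proposition \ref{fano}). Moreover, Theorem \ref{known} is false for general abelian varieties (Proposition \ref{dualexample}). We prove (Theorem \ref{main}):

\begin{introthm}
\label{intromain}
Let $A$ and $B$ be principally polarized abelian varieties over a number field $K$. The following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are $2$-Selmer near-companions.
\item There is a $G_K$-isomorphism $A[2]\cong B[2]$ which, at all places outside one finite set, identifies the local Kummer images of $A^\chi$ and $B^\chi$ for every $\chi$.
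\end{enumerate}
Without polarizations, $(1)$ is equivalent to statement $(2)$ for $A\times A^\vee$ and $B\times B^\vee$.
\end{introthm}

We work throughout with twists of prime order $p$ over a field containing a primitive $p$-th root of unity $\zeta$, and with $\pi$-Selmer groups, where $\pi=1-\zeta$. For the curves of \cite{yu} the criterion becomes very simple (Theorem \ref{super}).

\begin{introthm}
\label{introsuper}
Suppose that $\zeta\in K$. Let $f,h\in K[x]$ be separable, of degrees at least $2$ and prime to $p$, and let $J_f$, $J_h$ be the Jacobians of $y^p=f(x)$ and $y^p=h(x)$. Then
$$
\dim_{\Fp}\Sel_\pi(J_f^\chi/K)-\dim_{\Fp}\Sel_\pi(J_h^\chi/K)
$$
is bounded as $\chi$ varies if and only if $J_f[\pi^2]\cong J_h[\pi^2]$ as $\Z[\zeta][G_K]$-modules. In particular, two Jacobians of hyperelliptic curves of odd degree are $2$-Selmer near-companions if and only if their $4$-torsion modules are isomorphic.
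\end{introthm}

Both theorems come from a description of the large values of Selmer ranks. In Definition \ref{system} we introduce \emph{systems} $\Psi$. These are square matrices whose entries are formal operators attached to a finite Galois group. A system can be evaluated on $M=A[\pi]$ and on its Cartier dual $M^*$. The dimension $\nul(\Psi,M)$ of the kernel depends only on the Galois module $A[\pi^2]$. We prove (Theorem \ref{ineq}):

\begin{introthm}
\label{introineq}
Let $A_1,\dots,A_k$ be abelian varieties over $K$ with an action of $\Z[\zeta]$, let $M_i=A_i[\pi]$, and let $c_1,\dots,c_k$ be real numbers. Then $\sum_i c_i\dim_{\Fp}\Sel_\pi(A_i^\chi/K)$ is bounded below if and only if
$$
\sum_i c_i\,\nul(\Psi,M_i\oplus M_i^*)\ge0\quad\text{for every system }\Psi .
$$
\end{introthm}

These results have definite limits. They hold up to bounded error, so they do not give the exact set of Selmer ranks asked for in \cite{yu}. They concern only the $\pi$-Selmer group. In particular they do not settle the conjecture of \cite{companion} for Selmer groups of quadratic twists at odd primes, or the corresponding question for Mordell--Weil ranks.

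Here is the idea of the proofs. Up to bounded error, the Selmer group of a twist is the kernel of a matrix of power residue symbols indexed by the ramified primes. Such matrices go back to R\'edei and to Monsky \cite{monsky}; for general Galois modules compare \cite{smith}. The Chebotarev density theorem lets us choose the entries below the diagonal, and reciprocity then gives the entries above it. The diagonal entries involve the spins of primes \cite{FIMR}, which we cannot choose. We therefore take many primes with the same unknown spin, and make any two of them link with each other as each links with itself. The spins then contribute a matrix of bounded rank. What remains can be made into many copies of any given system and its transpose. The use of a set of primes of positive density on which an uncontrolled invariant is constant is similar to an argument of Khare, Larsen and Ramakrishna \cite{KLR}. Finally, the kernels of all systems determine a module, by the counting argument of Lov\'asz \cite{lovasz}.

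Section 1 fixes the definitions, and Section 2 computes the local conditions at good primes. In Section 3 we express Selmer ranks through linking matrices, and in Section 4 we find primes with prescribed linking numbers. Theorem \ref{introineq} is proved in Section 5, and Theorems \ref{intromain} and \ref{introsuper} in Section 6. Section 7 gives three examples.

\section{Abelian varieties and twists}

Fix a prime $p$ and a number field $K$ containing a primitive $p$-th root of unity $\zeta$. Put $\pi=1-\zeta$. We identify $\bmu_p$ with $\Fp$ by $\zeta^a\mapsto a$, and all dimensions of vector spaces are taken over $\Fp$. For a field $F\supset K$ let $\cC(F):=\Hom(G_F,\Fp)$, and let $(x)\in\cC(F)$ be the Kummer character of $x\in F^\times$.

\begin{defn}
A \emph{$\zeta$-variety} is an abelian variety $A/K$ with a ring homomorphism $\Z[\zeta]\to\End_K(A)$. We call it \emph{polarized} if it has a polarization over $K$, of degree prime to $p$, that is preserved by $\zeta$. For $\chi\in\cC(F)$, the twist $A^\chi/F$ has the same geometric points as $A$, with $\sigma\in G_F$ acting by $\zeta^{\chi(\sigma)}\sigma$. In particular $A^\chi[\pi]=A[\pi]$ as Galois modules.
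\end{defn}

\begin{rem}
\label{jac}
When $p=2$, every abelian variety is a $\zeta$-variety. For any $p$, let $f\in K[x]$ be separable of degree $n\ge2$ prime to $p$. The Jacobian $J_f$ of $y^p=f(x)$ is a polarized $\zeta$-variety. By \cite[Proposition 3.2]{schaefer}, $J_f[\pi]$ is the quotient of the permutation module $\Fp^n$ on the roots of $f$ by the constant vectors. As $p\nmid n$, we have $\Fp^n\cong J_f[\pi]\oplus\Fp$.
\end{rem}

\begin{defn}
Let $A$ be a $\zeta$-variety and $M=M_A:=A[\pi]$. For a place $v$ and $\psi\in\cC(K_v)$, let
$$
\alpha_v(M,\psi)\subset H^1(K_v,M)
$$
be the Kummer image of $A^\psi(K_v)/\pi A^\psi(K_v)$. On $M^*:=\Hom(M,\Fp)$ we define $\alpha_v(M^*,\psi)$ to be the orthogonal complement of $\alpha_v(M,\psi)$ under the local Tate pairing. A \emph{Selmer module} is a finite direct sum of modules $M_A$ and $M_A^*$, together with these subspaces. For a Selmer module $M$ and $\chi\in\cC(K)$, put
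$$
\Sel(M,\chi):=\{x\in H^1(K,M):\ x_v\in\alpha_v(M,\chi_v)\text{ for all }v\},
$$
and $r_M(\chi):=\dim\Sel(M,\chi)$. Thus $\Sel(M_A,\chi)=\Sel_\pi(A^\chi/K)$, and we write $r_A$ for $r_{M_A}$.
\end{defn}

\begin{defn}
Two Selmer modules $M$ and $M'$ are \emph{equivalent} if there is a $G_K$-isomorphism $M\to M'$ which, for all but finitely many $v$, carries $\alpha_v(M,\psi)$ onto $\alpha_v(M',\psi)$ for every $\psi\in\cC(K_v)$.
\end{defn}

The groups $H^1(K_v,M)$ are finite, so $r_M-r_{M'}$ is bounded when $M$ and $M'$ are equivalent.

\begin{lem}
\label{selfdual}
If $A$ is polarized, then $M_A$ is equivalent to $M_A^*$. If $p=2$, then $M_A^*$ is equivalent to $M_{A^\vee}$ for every $A$.
\end{lem}

\begin{proof}
The Cartier pairing identifies $M_A^*$ with $A^\vee[\pi^\vee]$, in the same way for all twists. By Tate's local duality \cite[\S I.3]{milne}, $\alpha_v(M_A^*,\psi)$ is then the Kummer image for the isogeny $\pi^\vee$ of $(A^\psi)^\vee$. This gives the second assertion.

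Now let $\theta:A\to A^\vee$ be a polarization of degree prime to $p$ with $\zeta^\vee\theta\zeta=\theta$. It descends to every twist, and $\pi^\vee\theta=\theta(1-\zeta^{-1})$. Since $1-\zeta^{-1}$ is a unit multiple of $\pi$, the isogeny $\theta$ induces an isomorphism $A[\pi]\to A^\vee[\pi^\vee]$ which matches the Kummer images for every $\psi$.
\end{proof}

\section{Local conditions at good primes}

From now on we fix finitely many $\zeta$-varieties, and we consider only the Selmer modules built from them. Fix a finite Galois extension $\Omega/K$ containing $\sqrt{-1}$ and all the fields $K(A[\pi^2])$. Put $G=\Gal(\Omega/K)$, and let $\cG$ be a set of representatives of its conjugacy classes.

Let $\Sigma$ be a finite set of places of $K$ containing the archimedean places, the primes above $p$, the primes of bad reduction, and the primes ramified in $\Omega$. We take $\Sigma$ so large that the ring $\cO_{F,\Sigma}$ of $\Sigma$-integers is principal for every field $F$ between $K$ and $\Omega$.

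For $g\in G$ and an $\Fp[G]$-module $M$, write $M^g=\ker(g-1)$ and $M_g=M/(g-1)M$. These spaces have the same dimension. Let $\iota:M^g\to M_g$ be the natural map. The duals of $M^g$ and $M_g$ are $(M^*)_g$ and $(M^*)^g$, respectively, so a linear map $M^g\to M_{g'}$ has a transpose $(M^*)^{g'}\to(M^*)_g$.

\begin{defn}
\label{delta}
Put $\eta_g=1$ if $p=2$ and $g$ moves $\sqrt{-1}$, and $\eta_g=0$ otherwise. For $M=M_A$, define $\delta_g:M^g\to M_g$ by
$$
\delta_g(m)=(1-g)\tilde m,\qquad\text{where }\tilde m\in A[\pi^2]\text{ and }\pi\tilde m=m .
$$
On $M_A^*$, define $\delta_g$ to be the transpose of this map minus $\eta_g\iota$. Extend $\delta_g$ to direct sums. In all cases $\delta_1=0$.

A \emph{morphism} of Selmer modules is a $G$-linear map that commutes with $\delta_g$ for every $g\in\cG$. It then commutes with $\delta_g$ for every $g\in G$, by conjugation.
\end{defn}

Let $\cP_g$ be the set of primes $\fQ$ of $\Omega$, not above $\Sigma$, whose Frobenius element is $g$. Let $\fQ\in\cP_g$ lie above the prime $\q$ of $K$. We use $\fQ$ to embed $\Omega$ in $\overline{K}_\q$, and write $\loc_\fQ$ for restriction to $G_{K_\q}$. Evaluation at Frobenius gives $H^1_\ur(K_\q,M)\cong M_g$. Let $[y]$ be the unramified class corresponding to $y\in M_g$, and let $\nu\in\cC(K_\q)$ be the unramified character with value $1$ at Frobenius. For $\psi\in\cC(K_\q)$ and $m\in M^g$, let $\psi m$ be the class of the cocycle $\sigma\mapsto\psi(\sigma)m$.

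Suppose that $\psi$ is ramified. Since $\bmu_p\subset K$, the inflation-restriction sequence for the inertia group shows that every element of $H^1(K_\q,M)$ can be written uniquely as
\begin{equation}
\label{split}
\psi m+[y],\qquad m\in M^g,\ y\in M_g .
\end{equation}

\begin{lem}
\label{local}
Let $M$ be a Selmer module, $\fQ\in\cP_g$, and $\psi\in\cC(K_\q)$. If $\psi$ is unramified, then $\alpha_\q(M,\psi)=H^1_\ur(K_\q,M)$. If $\psi$ is ramified, then
$$
\alpha_\q(M,\psi)=\{\psi m+[\delta_gm]:\ m\in M^g\}.
$$
\end{lem}

\begin{proof}
If $\psi$ is unramified, then $A^\psi$ has good reduction, so its Kummer image is the unramified subgroup. The unramified subgroups for $M$ and $M^*$ are orthogonal complements. This proves the first assertion.

Suppose that $\psi$ is ramified, and take first $M=M_A$. Some element of inertia acts on $A^\psi[p^\infty]$ by $\zeta$, so $A^\psi(K_\q)[p^\infty]=M^g$. As $\q\nmid p$, this group maps isomorphically onto $A^\psi(K_\q)/\pi A^\psi(K_\q)$. We have $\zeta^a\equiv1-a\pi\pmod{\pi^2}$. Hence the Kummer class of $-m$ is represented by
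$$
\sigma\longmapsto\tilde m-\zeta^{\psi(\sigma)}\sigma\tilde m=\psi(\sigma)m+(1-\sigma)\tilde m ,
$$
as required.

It remains to treat $M^*$. We have $\nu\cup\psi=-\psi\cup\nu\ne0$ and $\psi\cup\psi=\psi\cup(-1)=\eta_g\,\psi\cup\nu$. Therefore the Tate pairing of $\psi m+[\delta_gm]$ with $\psi m'+[y']\in H^1(K_\q,M^*)$ is
$$
\bigl(\eta_g\langle m,m'\rangle+\langle m,y'\rangle-\langle\delta_gm,m'\rangle\bigr)\,\psi\cup\nu .
$$
By Definition \ref{delta}, this vanishes for all $m\in M^g$ exactly when $y'=\delta_gm'$.
\end{proof}

\begin{rem}
\label{equiviso}
Each $\cP_g$ is infinite. So by Lemma \ref{local}, two Selmer modules are equivalent if and only if there is a bijective morphism between them.
\end{rem}

\begin{lem}
\label{wiles}
For every Selmer module $M$, the function $r_M-r_{M^*}$ is bounded.
\end{lem}

\begin{proof}
The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} says that $r_M(\chi)-r_{M^*}(\chi)$ equals
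$$
\dim H^0(K,M)-\dim H^0(K,M^*)+\sum_v\bigl(\dim\alpha_v(M,\chi_v)-\dim H^0(K_v,M)\bigr).
$$
The terms with $v\notin\Sigma$ vanish by Lemma \ref{local}.
\end{proof}

\section{Selmer groups and linking matrices}

For $g,g'\in G$, let $\Lambda(g',g)$ be the space of functions $\langle g'\rangle\backslash G/\langle g\rangle\to\Fp$. An element $\lambda$ of this space defines a map
$$
\lambda_M:M^g\to M_{g'},\qquad m\mapsto\sum_\sigma\lambda(\sigma)\,\sigma m ,
$$
where $\sigma$ runs over representatives of the double cosets. Define $\lambda^\dagger\in\Lambda(g,g')$ by $\lambda^\dagger(\sigma)=\lambda(\sigma^{-1})$. Then the transpose of $(\lambda^\dagger)_M$ is $\lambda_{M^*}$. We write $\one$ for the characteristic function of the double coset of $1$. For $g=g'$ we have $\one_M=\iota$.

\begin{defn}
\label{system}
A \emph{system} $\Psi$ of size $n$ consists of elements $g_1,\dots,g_n\in\cG$, called the \emph{labels} of the indices, and functions $\lambda_{ij}\in\Lambda(g_i,g_j)$. For a Selmer module $M$ it defines a linear map
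$$
\Psi_M:\bigoplus_iM^{g_i}\to\bigoplus_iM_{g_i},\qquad
(m_i)_i\mapsto\Bigl(\sum_j(\lambda_{ij})_M\,m_j-\delta_{g_i}m_i\Bigr)_i .
$$
Put $\nul(\Psi,M):=\dim\ker\Psi_M$.
\end{defn}

We now attach a system to each character. Let $F_g$ be the fixed field of $g$ in $\Omega$. For every $\fQ\in\cP_g$, choose a generator $\varpi_\fQ\in F_g$ of the prime of $\cO_{F_g,\Sigma}$ below $\fQ$. That prime is inert in $\Omega$, and the completion of $F_g$ there is $K_\q$. In particular $\varpi_\fQ$ generates $\fQ$ in $\cO_{\Omega,\Sigma}$.

\begin{defn}
Let $\fQ\in\cP_g$ and $\fQ'\in\cP_{g'}$ be either equal, or above distinct primes of $K$. Define the \emph{linking number} $\ell(\fQ',\fQ)\in\Lambda(g',g)$ as follows. If $\sigma\fQ\ne\fQ'$, its value at $\sigma$ is the $p$-th power residue symbol of $\sigma\varpi_\fQ$ at the prime of
$$
F_\sigma:=F_{g'}\cdot\sigma F_g
$$
below $\fQ'$. In the remaining case, where $\fQ'=\fQ$ and $\sigma\in\langle g\rangle$, its value is $0$. Define also $b(\fQ',\fQ)\in\Lambda(g',g)$ by
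$$
b(\fQ',\fQ)(\sigma)=-\sum_w(\sigma\varpi_\fQ,\varpi_{\fQ'})_w .
$$
Here $w$ runs over the places of $F_\sigma$ above $\Sigma$. Hilbert symbols are written additively, and are normalized so that at a prime not above $p$ the symbol of a unit with a uniformizer is the residue symbol of the unit.
\end{defn}

\begin{lem}
\label{recip}
If $\fQ$ and $\fQ'$ lie above distinct primes of $K$, then
$$
\ell(\fQ',\fQ)=\ell(\fQ,\fQ')^\dagger+b(\fQ',\fQ).
$$
For $\fQ\in\cP_g$ we have
$$
\ell(\fQ,\fQ)+\eta_g\one=\ell(\fQ,\fQ)^\dagger+b(\fQ,\fQ).
$$
\end{lem}

\begin{proof}
Suppose that $\sigma\fQ\ne\fQ'$, and apply the product formula in $F_\sigma$ to the pair $(\sigma\varpi_\fQ,\varpi_{\fQ'})$. Away from $\Sigma$, only the primes below $\fQ'$ and $\sigma\fQ$ contribute. They are distinct, because each is inert in $\Omega$. Their contributions are $\ell(\fQ',\fQ)(\sigma)$ and $-\ell(\fQ,\fQ')(\sigma^{-1})$. This proves both formulas, except for the second one at $\sigma=1$. There the product formula gives $b(\fQ,\fQ)(1)=(\varpi_\fQ,\varpi_\fQ)_\q=(-1,\varpi_\fQ)_\q=\eta_g$.
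\end{proof}

\begin{prop}
\label{matrix}
Let $\chi\in\cC(K)$, and let $\q_1,\dots,\q_t$ be the primes outside $\Sigma$ where $\chi$ ramifies. Choose $\fQ_i\in\cP_{g_i}$ above $\q_i$ with $g_i\in\cG$. Write
\begin{equation}
\label{es}
(\varpi_{\fQ_i})=e_i\chi_{\q_i}+s_i\nu\quad\text{in }\cC(K_{\q_i}),
\end{equation}
with $e_i\in\Fp^\times$ and $s_i\in\Fp$. For a Selmer module $M$, let $T:\bigoplus M^{g_i}\to\bigoplus M_{g_i}$ have entries
$$
T_{ij}=\ell(\fQ_i,\fQ_j)_M\quad(i\ne j),\qquad
T_{ii}=\ell(\fQ_i,\fQ_i)_M+s_i\iota-e_i\delta_{g_i}.
$$
Then $r_M(\chi)=\dim\ker T+O(1)$, with an implied constant independent of $\chi$.
\end{prop}

\begin{proof}
For $\fQ\in\cP_g$ and $m\in M^g$, put
$$
x_\fQ(m):=\cores_{F_g/K}\bigl((\varpi_\fQ)\,m\bigr)\in H^1(K,M).
$$
Let $\fQ'\in\cP_{g'}$. By the double coset formula, $\loc_{\fQ'}x_\fQ(m)$ is a sum over $\sigma\in\langle g'\rangle\backslash G/\langle g\rangle$. The term for $\sigma$ is the corestriction of $(\sigma\varpi_\fQ)\,\sigma m$ from the completion of $F_\sigma$ at $\fQ'$. In an unramified extension of degree $d$, corestriction of unramified classes is the projection $M_{(g')^d}\to M_{g'}$. It follows that
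\begin{align*}
\loc_{\fQ'}x_\fQ(m)&=[\ell(\fQ',\fQ)_M\,m]\quad\text{if }\fQ'\nmid\q,\\
\loc_{\fQ}x_\fQ(m)&=(\varpi_\fQ)\,m+[\ell(\fQ,\fQ)_M\,m].
\end{align*}
For $\mathbf m=(m_j)\in\bigoplus M^{g_j}$, let $x(\mathbf m)=\sum_jx_{\fQ_j}(m_j)$. Then
$$
\loc_{\fQ_i}x(\mathbf m)=\chi_{\q_i}e_im_i+\Bigl[s_i\iota m_i+\sum_j\ell(\fQ_i,\fQ_j)_M\,m_j\Bigr].
$$
Let $H_\Sigma\subset H^1(K,M)$ be the finite group of classes unramified outside $\Sigma$. By \eqref{split}, the map $x$ is injective, and the group of classes unramified outside $\Sigma\cup\{\q_1,\dots,\q_t\}$ is the direct sum of $H_\Sigma$ and the image of $x$.

Let $V$ be the subgroup of this group cut out by the conditions $\alpha_{\q_i}(M,\chi_{\q_i})$. By Lemma \ref{local}, $x(\mathbf m)\in V$ if and only if $T\mathbf m=0$. So $V$ contains $x(\ker T)$ with codimension at most $\dim H_\Sigma$. It also contains $\Sel(M,\chi)$ with codimension at most $\sum_{v\in\Sigma}\dim H^1(K_v,M)$.
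\end{proof}

Dividing the $i$-th row of $T$ by $e_i$, we obtain the following.

\begin{cor}
\label{upper}
For every $\chi\in\cC(K)$ there is a system $\Psi_\chi$ such that
$$
r_M(\chi)=\nul(\Psi_\chi,M)+O(1)
$$
for every Selmer module $M$. The implied constant is independent of $\chi$.
\end{cor}

\section{Controlling the linking numbers}

Order $\cP_g$ by the norm of the underlying prime of $K$. Take the limit, along a nonprincipal ultrafilter, of the proportion of the first $X$ primes that lie in a given subset. This defines a finitely additive probability measure $\mu$ on \emph{all} subsets of $\cP_g$. It agrees with natural density whenever that exists.

\begin{defn}
\label{type}
The \emph{type} of $\fQ\in\cP_g$ is the pair consisting of $\ell(\fQ,\fQ)$ and the class of $\varpi_\fQ$ in $\prod_w(F_g)_w^\times/((F_g)_w^\times)^p$, where $w$ runs over the places above $\Sigma$. There are finitely many types. For each $g\in\cG$, fix a type for which the set $\cT_g\subset\cP_g$ of primes of that type has $\mu(\cT_g)>0$.
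\end{defn}

The function $b(\fQ',\fQ)$ depends only on the types of $\fQ'$ and $\fQ$. We will never need to know which type was chosen.

\begin{lem}
\label{indep}
Let $\fQ_1\in\cP_{g_1}$ and $\fQ_2\in\cP_{g_2}$ lie above distinct primes of $K$. As $\fQ$ varies in $\cP_g$, the pair $(\ell(\fQ,\fQ_1),\ell(\fQ,\fQ_2))$ is equidistributed in $\Lambda(g,g_1)\times\Lambda(g,g_2)$.
\end{lem}

\begin{proof}
Let $Y$ be the set of $G$-conjugates of $\varpi_{\fQ_1}$ and $\varpi_{\fQ_2}$. As a $G$-set it is $G/\langle g_1\rangle\sqcup G/\langle g_2\rangle$, so its $\langle g\rangle$-orbits correspond to the double cosets in question. The elements of $Y$ generate distinct primes of $\cO_{\Omega,\Sigma}$. Hence $\Omega':=\Omega(y^{1/p}:y\in Y)$ has $\Gal(\Omega'/\Omega)=\Fp^Y$.

Let $D\subset\Gal(\Omega'/F_g)$ be the coset of lifts of $g$. Let $O\subset Y$ be a $\langle g\rangle$-orbit of length $d$, and let $y\in O$. For $\phi\in D$, the element $\phi^d$ multiplies $y^{1/p}$ by a root of unity $\zeta^{a_O(\phi)}$. The exponent $a_O(\phi)$ is independent of the choice of $y\in O$, and is invariant under conjugation in $\Gal(\Omega'/F_g)$. When $\phi$ is a Frobenius element at $\fQ$, the numbers $a_O(\phi)$ are the values of $\ell(\fQ,\fQ_1)$ and $\ell(\fQ,\fQ_2)$. For $u\in\Fp^Y$ we have
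$$
a_O(u\phi)=a_O(\phi)+\sum_{y\in O}u_y .
$$
So $(a_O)_O$ is equidistributed on $D$. The primes of $F_g$ of degree greater than one over $K$ have density zero, and the lemma follows from the Chebotarev density theorem for $\Omega'/F_g$.
\end{proof}

\begin{prop}
\label{prescribe}
Let $g_1,\dots,g_t\in\cG$, and let $\kappa_{ij}\in\Lambda(g_i,g_j)$ be given for $i>j$. There are primes $\fQ_i\in\cT_{g_i}$, above distinct primes of $K$, such that $\ell(\fQ_i,\fQ_j)=\kappa_{ij}$ for all $i>j$.
\end{prop}

\begin{proof}
We choose the primes in order. Suppose that $\fQ_1,\dots,\fQ_{j-1}$ have been chosen. For $i\ge j$, let $\cS_i$ be the set of primes in $\cT_{g_i}$ that have the required linking numbers with $\fQ_1,\dots,\fQ_{j-1}$. We maintain the property that $\mu(\cS_i)>0$ for all $i\ge j$. It holds for $j=1$.

Fix $i>j$. For $\fQ\in\cS_j$, put
$$
\cE_\fQ=\{\fQ'\in\cP_{g_i}:\ \fQ'\nmid\q,\ \ell(\fQ',\fQ)=\kappa_{ij}\},
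$$
and call $\fQ$ \emph{bad for $i$} if $\mu(\cS_i\cap\cE_\fQ)=0$. Suppose that there are $L$ such primes above distinct primes of $K$. By Lemma \ref{indep}, the corresponding sets $\cE_\fQ$ are pairwise independent, and each has measure $\rho=|\Lambda(g_i,g_j)|^{-1}$. The sum of their characteristic functions has mean $L\rho$ and variance at most $L\rho$. It vanishes on $\cS_i$ outside a set of measure zero. Chebyshev's inequality gives $\mu(\cS_i)\le1/(L\rho)$. Hence only finitely many primes are bad for $i$.

The set $\cS_j$ is infinite. So we can choose $\fQ_j\in\cS_j$, above a new prime of $K$, that is bad for no $i>j$. This preserves the required property.
\end{proof}

\begin{lem}
\label{character}
Let $\fQ_i\in\cP_{g_i}$ lie above distinct primes $\q_1,\dots,\q_t$, and let $s_1,\dots,s_t\in\Fp$. There is a $\chi\in\cC(K)$, ramified outside $\Sigma$ exactly at the $\q_i$ and one further prime, for which \eqref{es} holds with $e_i=1$ and the given $s_i$.
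\end{lem}

\begin{proof}
Let $a\in K$ generate $\q_1\cdots\q_t$ in $\cO_{K,\Sigma}$. Then $\varpi_{\fQ_i}/a$ is a unit in $K_{\q_i}$. Every ray class contains infinitely many primes. So there is a generator $a_0$ of a prime outside $\Sigma\cup\{\q_1,\dots,\q_t\}$ such that $\varpi_{\fQ_i}/(aa_0)$ has residue symbol $s_i$ in $K_{\q_i}$ for each $i$. Take $\chi=(aa_0)$.
\end{proof}

\section{Selmer ranks of twists}

In this section we prove a converse of Corollary \ref{upper}.

\begin{lem}
\label{reduce}
For every system $\Psi$ there is a system $\Psi_0$, all of whose diagonal functions $\lambda_{ii}$ are zero, such that $\nul(\Psi_0,M)=\nul(\Psi,M)$ for all $M$.
\end{lem}

\begin{proof}
Fix an index $i$. Choose $\lambda'\in\Lambda(g_i,1)$ whose sum over the cosets inside each double coset is the value of $\lambda_{ii}$ there. Then $\lambda'_M$ restricts to $(\lambda_{ii})_M$ on $M^{g_i}$. Add two indices with label $1$, carrying unknowns $x,y\in M$. In the row belonging to $x$ put the equation $y-m_i=0$, and in the row belonging to $y$ put the equation $x=0$. In row $i$, replace $(\lambda_{ii})_M\,m_i$ by $\lambda'_M\,y$. This does not change the dimension of the kernel. Repeat for each of the original indices.
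\end{proof}

Below, $I$ is the identity matrix and $U$ is the matrix whose entries are all $1$. Both have size $2N+1$.

\begin{lem}
\label{projector}
For each $N\ge1$ there are a decomposition $\Fp^{2N+1}=V_1\oplus V_2\oplus V_0$, with $\dim V_1=\dim V_2=N$, and a matrix $P$, such that $P$ and its transpose $P^t$ are the projections onto $V_1$ and $V_2$. If $p=2$, we can arrange that $P+P^t=I+U$.
\end{lem}

\begin{proof}
There are column vectors $u_1,\dots,u_N,w_1,\dots,w_N$ with $u_a\cdot w_a=1$ and all other dot products among them zero. For odd $p$, this is because a nondegenerate quadratic space of dimension $2N+1$ over $\Fp$ has Witt index $N$. For $p=2$, the dot product is nondegenerate and alternating on the vectors of even weight, and we take a symplectic basis of that subspace.

Let $V_1$ and $V_2$ be the spans of the $u_a$ and of the $w_a$, let $V_0$ be the orthogonal complement of their sum, and put $P=\sum_au_aw_a^t$. When $p=2$, the line $V_0$ is spanned by $(1,\dots,1)$, and the projection onto it is $U$.
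\end{proof}

\begin{thm}
\label{realize}
Let $\Psi$ be a system of positive size. There are characters $\chi_N\in\cC(K)$, for $N\ge1$, such that for every Selmer module $M$,
$$
r_M(\chi_N)=N\cdot\nul(\Psi,M\oplus M^*)+O(1).
$$
The number of primes ramified in $\chi_N$ is at least $N$ and is $O(N)$. The implied constants are independent of $N$.
\end{thm}

\begin{proof}
By Lemma \ref{reduce} we may assume that $\lambda_{ii}=0$ for all $i$. Let $n$ be the size of $\Psi$, and write $\eta_i=\eta_{g_i}$. Let $\gamma_i$ be the common value of $\ell(\fQ,\fQ)$ on $\cT_{g_i}$, and let $b_{ij}$ be the common value of $b$ on $\cT_{g_i}\times\cT_{g_j}$. Let $P$ be as in Lemma \ref{projector}.

Order the pairs $(i,a)$, with $1\le i\le n$ and $1\le a\le2N+1$, lexicographically. By Proposition \ref{prescribe} there are primes $\fQ_{ia}\in\cT_{g_i}$ such that
\begin{align}
\ell(\fQ_{ia},\fQ_{jc})&=P_{ac}\lambda_{ij}+P_{ca}\lambda_{ji}^\dagger&&(i>j),\label{off}\\
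\ell(\fQ_{ia},\fQ_{ic})&=\gamma_i+\eta_iP_{ca}\one&&(a>c).\label{on}
\end{align}
Lemma \ref{recip} gives the other linking numbers. For $i<j$, formula \eqref{off} holds after adding $b_{ij}$ to its right side. For $a<c$,
$$
\ell(\fQ_{ia},\fQ_{ic})=\gamma_i^\dagger+\eta_iP_{ac}\one+b_{ii}=\gamma_i+\eta_i(P_{ac}+1)\one .
$$
If $\eta_i\ne0$, then $p=2$ and $P_{ac}+1=P_{ca}$. So \eqref{on} holds for all $a\ne c$.

Let $\chi_N$ be the character given by Lemma \ref{character} for these primes, with $s_{ia}=\eta_iP_{aa}$. Let $T$ be the matrix of Proposition \ref{matrix} with the row and column of the additional prime removed. Removing them changes the dimension of the kernel by $O(1)$. Grouping the entries of $T$ according to $i$ and $j$, we obtain the blocks
$$
\begin{cases}
P\otimes(\lambda_{ij})_M+P^t\otimes(\lambda_{ji}^\dagger)_M&\text{if }i>j,\\
P\otimes(\lambda_{ij})_M+P^t\otimes(\lambda_{ji}^\dagger)_M+U\otimes(b_{ij})_M&\text{if }i<j,\\
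U\otimes(\gamma_i)_M+P^t\otimes\eta_i\iota-I\otimes\delta_{g_i}&\text{if }i=j.
\end{cases}
$$
The matrices $U$ and $I-P-P^t$ have rank one. Hence $T$ differs by a map of bounded rank from
$$
P\otimes\Psi_M+P^t\otimes\Psi'_M ,
$$
where $\Psi'_M$ has entries $(\lambda_{ji}^\dagger)_M$ for $i\ne j$, and $\eta_i\iota-\delta_{g_i}$ on the diagonal. This map is the direct sum of $N$ copies of $\Psi_M$, of $N$ copies of $\Psi'_M$, and of one zero map. Therefore
$$
r_M(\chi_N)=N\dim\ker\Psi_M+N\dim\ker\Psi'_M+O(1).
$$
By Definition \ref{delta}, the transpose of $\Psi'_M$ is $\Psi_{M^*}$. The source and target of $\Psi'_M$ have equal dimension, so $\dim\ker\Psi'_M=\nul(\Psi,M^*)$.
\end{proof}

\begin{thm}
\label{ineq}
Let $M_1,\dots,M_k$ be Selmer modules and $c_1,\dots,c_k$ real numbers. The function $\sum_ic_ir_{M_i}$ on $\cC(K)$ is bounded below if and only if $\sum_ic_i\,\nul(\Psi,M_i\oplus M_i^*)\ge0$ for every system $\Psi$.
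\end{thm}

\begin{proof}
If the sum is negative for some $\Psi$, then $\sum_ic_ir_{M_i}(\chi_N)\to-\infty$ by Theorem \ref{realize}. Conversely, Lemma \ref{wiles} and Corollary \ref{upper} give
$$
2r_{M_i}(\chi)=r_{M_i\oplus M_i^*}(\chi)+O(1)=\nul(\Psi_\chi,M_i\oplus M_i^*)+O(1),
$$
with the same system $\Psi_\chi$ for all $i$.
\end{proof}

\begin{cor}
Let $A$ and $B$ be $\zeta$-varieties. Suppose that some composition factor of $M_A$ is not a composition factor of $M_B\oplus M_B^*$. Then there is a sequence of characters along which $r_A$ tends to infinity and $r_B$ stays bounded.
\end{cor}

\begin{proof}
Choose an element of $\Fp[G]=\Lambda(1,1)$ that acts as $0$ on this simple module and as $1$ on all other simple modules. Apply Theorem \ref{realize} to the corresponding system of size one with label $1$.
\end{proof}

\section{Near-companions}

The next proposition adapts the argument of \cite{lovasz}.

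\begin{prop}
\label{count}
Let $M$ and $M'$ be Selmer modules with $\nul(\Psi,M)=\nul(\Psi,M')$ for every system $\Psi$. Then $M$ and $M'$ are equivalent.
\end{prop}

\begin{proof}
The zero system of size one with label $1$ shows that $\dim M=\dim M'$. Consider a finite list of conditions on unknowns $x_1,\dots,x_k$ in a Selmer module, each of one of the following forms:
\begin{itemize}
\item[(a)] $\sum_ja_jx_j=0$, where $a_j\in\Fp[G]$;
\item[(b)] $x_j$ is fixed by $g$, and $\delta_gx_j$ is the class of $x_l$, where $g\in\cG$.
\end{itemize}
We claim that the list has equally many solutions in $M$ and in $M'$.

To see this, we build a system. For each unknown $x_j$, take an index with label $1$ and zero row. For each condition (b), take an index with label $g$ and unknown $y\in M^g$, whose row is the equation $x_l-\delta_gy=0$ in $M_g$. It remains to impose the equations $y-x_j=0$ and the conditions (a). For each of these, take an index with label $1$ whose row is that equation and whose column is zero. If there are $s$ indices of this last kind, then the solution space in $M$ has dimension $\nul(\Psi,M)-s\dim M$. The same holds for $M'$, and the claim follows.

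Now let $W\subset M$ be a subspace. A morphism from $M$ to a Selmer module that vanishes on $W$ is the same as a family $(x_m)_{m\in M}$ satisfying a finite list of conditions (a) and (b). The list does not depend on the target. Hence
$$
\#\{\text{morphisms }M\to M'\text{ vanishing on }W\}=\#\{\text{morphisms }M\to M\text{ vanishing on }W\}.
$$
By descending induction on $W$, the numbers of morphisms with kernel exactly $W$ also agree. The identity of $M$ has kernel zero, so there is an injective morphism $M\to M'$. It is bijective because the dimensions are equal. We conclude by Remark \ref{equiviso}.
\end{proof}

Let $\omega(\chi)$ be the number of primes ramified in $\chi$.

\begin{thm}
\label{main}
For $\zeta$-varieties $A$ and $B$ over $K$, the following are equivalent.
\begin{enumerate}
\item The function $r_A-r_B$ is bounded on $\cC(K)$.
\item We have $r_A(\chi)-r_B(\chi)=o(\omega(\chi))$ as $\omega(\chi)\to\infty$.
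\item The Selmer modules $M_A\oplus M_A^*$ and $M_B\oplus M_B^*$ are equivalent.
\end{enumerate}
If $A$ and $B$ are polarized, these hold if and only if $M_A$ and $M_B$ are equivalent. In that case $A[\pi]\cong B[\pi]$ and $K(A[\pi^2])=K(B[\pi^2])$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then Theorem \ref{realize} gives
\begin{equation}
\label{equalnull}
\nul(\Psi,M_A\oplus M_A^*)=\nul(\Psi,M_B\oplus M_B^*)
\end{equation}
for every $\Psi$, and (3) follows from Proposition \ref{count}. By Lemma \ref{wiles}, (3) implies (1).

Suppose that $A$ and $B$ are polarized. By Lemma \ref{selfdual} and Remark \ref{equiviso}, the two sides of \eqref{equalnull} are $2\,\nul(\Psi,M_A)$ and $2\,\nul(\Psi,M_B)$. So (2) implies that $M_A$ and $M_B$ are equivalent, and this in turn implies (1). Finally, $g\in G$ acts trivially on $A[\pi^2]$ if and only if it acts trivially on $M_A$ and $\delta_g=0$. This property is preserved by a bijective morphism.
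\end{proof}

Theorem \ref{intromain} is the case $p=2$, in view of Lemma \ref{selfdual}. For superelliptic curves the maps $\delta_g$ remember all of the $\pi^2$-torsion.

\begin{prop}
\label{lift}
Let $A$ and $B$ be $\zeta$-varieties. If $A[\pi^2]\cong B[\pi^2]$ as $\Z[\zeta][G_K]$-modules, then $M_A$ and $M_B$ are equivalent. The converse holds if $M_A$ is a direct summand of a permutation module.
\end{prop}

\begin{proof}
The first assertion follows from Definition \ref{delta} and Remark \ref{equiviso}.

For the converse, write $M=M_A$ and let $\phi:M\to M_B$ be a bijective morphism. The modules $A[\pi^2]$ and $B[\pi^2]$ are free over $\Z[\zeta]/\pi^2$, so $\phi$ extends to a $\Z[\zeta]$-linear isomorphism $\tilde\phi$ between them. Define $\xi(g)\in\End(M)$ by
$$
\tilde\phi^{-1}g\,\tilde\phi\,g^{-1}=1+\xi(g)\circ\pi\quad\text{on }A[\pi^2].
$$
Then $\xi$ is a cocycle on $G$. If it is a coboundary, we can alter $\tilde\phi$ to make it $G$-equivariant.

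For $m\in M^g$, Definition \ref{delta} gives $\delta_g\phi(m)=\phi(\delta_gm-\xi(g)m)$. Since $\phi$ is a morphism,
\begin{equation}
\label{xi}
\xi(g)M^g\subset(g-1)M\qquad\text{for every }g\in G.
\end{equation}
Write $\Fp^Y=M\oplus M_1$ for a finite $G_K$-set $Y$. After enlarging $\Omega$, we may assume that $G$ acts on $Y$. Extend each $\xi(g)$ by zero on $M_1$. Then \eqref{xi} holds with $\Fp^Y$ in place of $M$.

The module $\End(\Fp^Y)$ is the permutation module on $Y\times Y$. By Shapiro's lemma, $\xi$ is a coboundary provided that the matrix entry $\xi(g)_{yz}$ vanishes whenever $g$ fixes both $y$ and $z$. For such $g$, the basis vector indexed by $z$ is fixed by $g$, and the $y$-th coordinate vanishes on $(g-1)\Fp^Y$. So $\xi(g)_{yz}=0$ by \eqref{xi}. Thus $\xi$ is a coboundary in $\End(\Fp^Y)$, and hence also in the direct summand $\End(M)$.
\end{proof}

\begin{thm}
\label{super}
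Let $f\in K[x]$ be separable, of degree at least $2$ and prime to $p$, and let $B$ be any polarized $\zeta$-variety. Then $r_{J_f}-r_B$ is bounded if and only if $J_f[\pi^2]\cong B[\pi^2]$ as $\Z[\zeta][G_K]$-modules.
\end{thm}

\begin{proof}
Combine Theorem \ref{main}, Proposition \ref{lift} and Remark \ref{jac}.
\end{proof}

\begin{cor}
\label{zeta}
If $r_{J_f}-r_{J_h}$ is bounded, then $f$ and $h$ have the same degree and the same splitting field, and the algebras $K[x]/(f)$ and $K[x]/(h)$ have the same zeta function.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Remark \ref{jac}, the permutation modules over $\Fp$ on the two sets of roots are isomorphic. Taking invariants, we see that each cyclic subgroup of $G$ has the same number of orbits on both sets. These numbers determine the permutation character.
\end{proof}

\section{Examples}

In this section $p=2$. The first example shows that the polarizations in Theorem \ref{intromain} cannot be dropped.

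\begin{prop}
\label{dualexample}
Over every number field there are two abelian threefolds that are $2$-Selmer near-companions and have non-isomorphic $2$-torsion modules.
\end{prop}

\begin{proof}
Let $E/K$ be an elliptic curve with $E[2]\subset E(K)$, and let $L/K$ be biquadratic. Let $A$ be the kernel of the norm map $\mathrm{Res}_{L/K}E\to E$. Then $A[2]\cong\mathfrak a^2$, where $\mathfrak a$ is the augmentation ideal of $\Ftwo[\Gal(L/K)]$ and the exponent denotes a direct sum. The invariants of $\mathfrak a$ have dimension $1$, and its coinvariants have dimension $2$. Hence $\dim A(K)[2]=2$, while $\dim A^\vee(K)[2]=4$. On the other hand, $r_A-r_{A^\vee}$ is bounded by Lemmas \ref{selfdual} and \ref{wiles}.
\end{proof}

The second example shows that Selmer ranks see more than the invariants in Corollary \ref{zeta}.

\begin{prop}
\label{fano}
Let $L/K$ be Galois with group $\mathrm{GL}_3(\Ftwo)$. Let $f$ and $h$ be polynomials of degree $7$ defining the fixed fields of the stabilizer of a point and of a line in $\mathbb P^2(\Ftwo)$. Then $\dim J_f(K_v)[2]=\dim J_h(K_v)[2]$ for every place $v$ unramified in $L$, but $r_{J_f}-r_{J_h}$ is unbounded.
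\end{prop}

\begin{proof}
The actions on points and on lines have the same character. So a Frobenius element has equally many orbits on the roots of $f$ and of $h$, which gives the first assertion.

Let $V=\Ftwo^3$ be the standard module. The stabilizer of a point fixes a nonzero vector of $V$, and the stabilizer of a line does not. By Frobenius reciprocity and Remark \ref{jac}, $V$ is a quotient of $J_f[2]$ but not of $J_h[2]$. Now apply Theorem \ref{main}.
\end{proof}

The last example is an inequality that holds in one direction only.

\begin{prop}
Let $E$ and $E'$ be elliptic curves over $K$ with $E'[4]\subset E'(K)$. Suppose that the image of $G_K$ in $\mathrm{Aut}(E[4])$ is generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. Then $r_{E'}-r_E$ is bounded below, but not bounded above.
\end{prop}

\begin{proof}
Both $2$-torsion modules are trivial. The maps $\delta_g$ vanish on $M_{E'}$, and they are simultaneously strictly triangular on $M_E$. So for every system $\Psi$, the map $\Psi_{M_E}$ is block triangular, and its block diagonal part is $\Psi_{M_{E'}}$. Hence $\nul(\Psi,M_E)\le\nul(\Psi,M_{E'})$. The lower bound follows from Theorem \ref{ineq} and Lemma \ref{selfdual}. Since $K(E[4])\ne K(E'[4])$, Theorem \ref{main} shows that the difference is unbounded.
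\end{proof}

\end{document}
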